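\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof that Complex Random Matrices\\ have no Real Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_n$ be an $n\times n$ matrix whose entries have iid subgaussian real and imaginary parts of mean zero and variance one. Luh proved that $N_n$ has a real eigenvalue with probability at most $c^n$, where $c<1$ depends only on the subgaussian moment. We give a short proof of this theorem, and of the optimal tail bound for the least singular value that accompanies it. The idea is to examine a shortest Gaussian integer vector that the matrix nearly annihilates. Minimality forces a strong small ball estimate for this vector, and a single sum over the lattice then shows that such a vector is unlikely to exist. This replaces the division into compressible and incompressible vectors, the lower bound for the least common denominator, and the nets for its level sets. The only random matrix estimate we use is the textbook bound on the operator norm.
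\end{abstract}

\section{Introduction}

A random matrix with real entries tends to have many real eigenvalues. If the entries have independent real and imaginary parts, the real axis plays no special role and one expects none. For continuous entries this is a matter of counting dimensions. For discrete entries, such as $\pm1\pm i$, real eigenvalues occur with positive probability, and the question is how small that probability is. Luh \cite{Luh} showed that it is exponentially small.

The link with invertibility is simple. A real eigenvalue of $N_n$ makes $N_n-\lambda I$ nearly singular at some point $\lambda$ of a fine grid on the real line. Ignoring powers of $n$, a grid of mesh $\eps$ has $1/\eps$ points, and each should be bad with probability $\eps^2$. The difficulty is to justify the latter estimate for exponentially small $\eps$, where the arithmetic of the entries matters. The purpose of this note is to do so by an elementary minimal counterexample argument.

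\section{Previous Results}

\subsection{Real Eigenvalues}

Edelman, Kostlan and Shub \cite{EKS} found that a real Gaussian matrix has $(1+o(1))\sqrt{2n/\pi}$ real eigenvalues on average. Tao and Vu \cite{TV15} extended this to entries that match the Gaussian to four moments. In the complex case, the exponential bound of \cite{Luh} includes an exponential bound on the singularity probability, since $0$ is real. For sign matrices, such a bound is the theorem of Kahn, Koml\'os and Szemer\'edi \cite{KKS}. Hunter, Kwan and Sauermann \cite{HKS} recently gave a combinatorial proof of that theorem. It concerns exact singularity, so it does not supply the estimate at positive $\eps$ needed here.

\subsection{Least Singular Value}

Write $s_n$ for the least singular value. For standard complex Gaussian matrices, Edelman \cite{Ede} showed that $\P(s_n\le\eps n^{-1/2})\le\eps^2$. Rudelson and Vershynin \cite{RV08} obtained the bound $C\eps+c^n$ for real subgaussian matrices, and Pan and Zhou \cite{PZ} carried it over to shifted complex matrices. Luh improved $\eps$ to $\eps^2$ for independent real and imaginary parts. His estimate has since been extended to rectangular matrices by Luh and O'Rourke \cite{LO} and to two simultaneous shifts by Han \cite{Han}.

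As far as we know, the existing proofs of bounds of this strength follow the plan of \cite{RV08}. In \cite{Luh} it has the following steps.
\begin{enumerate}
\item The sphere is divided into compressible and incompressible vectors, and the former are excluded by a net argument from \cite{PZ}.
\item Small ball probabilities are bounded in terms of a two-dimensional least common denominator (LCD) by a theorem of \cite{RV09}, and then tensorized.
\item Incompressible vectors are shown to be spread, and to have LCD at least of order $\sqrt n$.
\item A net is built for each level set of the LCD, and the level sets are excluded in turn.
\end{enumerate}
The work of Livshyts, Tikhomirov and Vershynin \cite{LTV} on inhomogeneous real matrices has the same outline.

A different route is due to Jain \cite{Jain19,Jain21}, who rounds to integer or Gaussian integer vectors and applies a counting version of the inverse Littlewood--Offord theorem. This handles very general entries and shifts, but gives error terms of the form $\exp(-n^c)$. We also round to Gaussian integers. However, we bound the small ball probability only for a shortest offending vector, so no counting theorem is needed and the error is exponentially small.

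\section{Main Results}

We use the terminology of \cite{Luh}.

\begin{definition}
Call $\zeta=\xi+i\xi'$ \emph{genuinely complex with moment $B$} if $\xi,\xi'$ are iid real random variables of mean zero and variance one, with $\P(|\xi|>t)\le2\exp(-t^2/B^2)$ for all $t>0$.
\end{definition}

Throughout, $N_n$ is an $n\times n$ matrix of independent copies of such a $\zeta$. We give new proofs of the two theorems of \cite{Luh}.

\begin{theorem}\label{thm:real}
There is $c_0\in(0,1)$, depending only on $B$, such that for every $n\ge1$,
\[
\P(N_n\text{ has a real eigenvalue})\le c_0^n .
\]
\end{theorem}

\begin{theorem}\label{thm:lsv}
Let $M$ be a deterministic complex $n\times n$ matrix with $\|M\|\le K\sqrt n$, and put $M_n=M+N_n$. There are $C_1>0$ and $c_1\in(0,1)$, depending only on $B$ and $K$, such that for every $n\ge1$ and $\eps\ge0$,
\[
\P\big(s_n(M_n)\le\eps n^{-1/2}\big)\le C_1\eps^2+c_1^n .
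\]
\end{theorem}

\begin{remark}
Several ingredients are borrowed. The control of small ball probabilities by distances to a lattice, the balancing of these probabilities against a count of lattice points, and the reduction to the distance from a column to a hyperplane all come from \cite{RV08,RV09}. The final grid argument is Luh's. What we add is the descent in Lemma \ref{lem:descent}. It lets the one union bound of Lemma \ref{lem:lattice} do the work of steps 1, 3 and 4 above, and it leaves only a short Fourier computation in place of step 2.
\end{remark}

\section{Notation}

We write $|x|$ for the Euclidean norm, $\|A\|$ for the operator norm, and $x\cdot y=\sum_jx_jy_j$, without conjugation. Set
\[
\Lambda=(\Z+i\Z)^n,\qquad d(w)=\dist(w,\Lambda)\quad(w\in\C^n).
\]
Note that $d(w)\le|w|$, with equality if $|w|\le1/2$. With $X$ a row of $N_n$, we measure concentration by
\[
\rho(w)=\sup_{y\in\C}\E\exp\big(-|X\cdot w+y|^2\big).
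\]
This is a deterministic function of $w$. The letters $C,c$ denote positive constants that depend only on $B$ and $K$ and may change from line to line.

We use subgaussianity through two standard facts. First, there is $K_0=K_0(B)$ with
\begin{equation}\label{eq:norm}
\P(\|N_n\|>K_0\sqrt n)\le4e^{-n}.
\end{equation}
This is \cite[Theorem 4.4.5]{Ver} applied to the real and imaginary parts. (The norm of either part $G$ is at most twice the maximum of $x^TGy$ over $81^n$ fixed pairs of unit vectors, and Hoeffding's inequality applies to each pair.)

Second, let $\eta=\xi-\xi'$, and choose $H=H(B)\ge1$ with $\E\eta^4\le H^2/2$. Since $2=\E\eta^2\le1+H^2\,\P(1\le|\eta|\le H)+\E\eta^4/H^2$, we have
\begin{equation}\label{eq:eta}
\P(1\le|\eta|\le H)\ge\frac1{2H^2}.
\end{equation}

\section{Proof of Theorem \ref{thm:lsv}}

We first show that $\rho(w)$ is small when the multiples of $w$ stay away from $\Lambda$. We then observe that a minimal vector nearly killed by a matrix has this property. The observation is used twice: to exclude lattice vectors that are nearly killed, and then to treat the normal vector of a random hyperplane.

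\subsection{Small Ball Probability}

The following estimate is of Hal\'asz type \cite{Hal}. Versions with Gaussian smoothing appear in \cite{TV08,RV09,Jain21}. Put $b=2/(\pi H)^2<1$.

\begin{lemma}[Small Ball Bound]\label{lem:fourier}
Let $w\in\C^n$ and $s,R>0$. Suppose that $d(\theta w)\ge\min(s|\theta|,R)$ for all $\theta\in\C$ with $|\theta|\le R$. Then
\[
\rho(w)\le\frac1{1+bs^2}+2e^{-bR^2}.
\]
\end{lemma}

\begin{proof}
For real $t$, the inequality $|\sin\pi x|\ge2\dist(x,\Z)$ gives
\[
|\E e^{2it\xi}|^2=1-2\,\E\sin^2(t\eta)\le\exp\big(-8\,\E\dist(t\eta/\pi,\Z)^2\big).
\]
Let $g$ have density $\pi^{-1}e^{-|g|^2}$ on $\C$, so that $e^{-|a|^2}=\E_g e^{2i\Re(ga)}$ for every $a\in\C$. Take $a=X\cdot w+y$. We have $\Re(g\,X\cdot w)=\sum_j\big(\xi_j\Re(gw_j)-\xi_j'\Im(gw_j)\big)$, where the $2n$ variables $\xi_j,\xi_j'$ are independent. Averaging over them first yields
\[
\rho(w)\le\E_g\exp\big(-4\,\E_\eta\, d(\eta gw/\pi)^2\big).
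\]
If $|g|\le R/H$ and $1\le|\eta|\le H$, then $d(\eta gw/\pi)\ge\min(s|g|,R)/\pi$ by hypothesis. So by \eqref{eq:eta}, the integrand is at most $\exp(-b\min(s|g|,R)^2)$ when $|g|\le R/H$. Hence
\[
\rho(w)\le\E e^{-bs^2|g|^2}+e^{-bR^2}+\P(|g|>R/H).
\]
Since $|g|^2$ is exponential with mean one, the first term is $(1+bs^2)^{-1}$ and the last is $e^{-R^2/H^2}\le e^{-bR^2}$.
\end{proof}

Every $w\neq0$ satisfies the hypothesis with $s=|w|$ and $R=1/(2s)$. The resulting bound $(1+bs^2)^{-1}+2e^{-b/(4s^2)}$ is less than $1$ for small $s$. Thus there are $s_0,q\in(0,1)$, depending only on $B$, such that
\begin{equation}\label{eq:crude}
\rho(w)\le q^2\qquad\text{whenever }|w|=s_0 .
\end{equation}

\subsection{Minimal Vectors}

Fix the constants
\[
K_1=K+K_0,\qquad \gamma=\sqrt{\log(1/q)},\qquad \mu=\frac{\gamma}{2(K_1+\gamma)}<\frac12,\qquad L=\frac2{\mu\sqrt b}>4 .
\]
Then choose $\delta\in(0,1)$ so small that
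\begin{equation}\label{eq:delta}
\kappa:=e^{4\delta^2}q^{-1}(q+2L\delta)^2<1 ,
\end{equation}
which is possible because $\kappa\to q$ as $\delta\to0$. All of these depend only on $B$ and $K$. The two scales in the argument are
\[
r=\delta^2\sqrt n,\qquad T=\exp(b\mu^2r^2/2).
\]
Note that $T$ grows exponentially with $n$, and that $1\le T\le e^{\delta^4n/8}$.

\begin{definition}
Let $A$ be a matrix with $n$ columns. A vector $x\in\C^n$ is \emph{almost null} for $A$ if
\[
|Ax|<\gamma\sqrt n\,\min(|x|,r).
\]
It is \emph{minimal} if it is almost null and no $z\in\Lambda$ with $|z|<|x|$ is almost null.
\end{definition}

The zero vector is not almost null, and a minimal vector need not belong to $\Lambda$. The next lemma is deterministic. If a small multiple of a minimal vector were close to the lattice, rounding it would produce a shorter almost null vector.

\begin{lemma}[Descent]\label{lem:descent}
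Suppose that $\|A\|\le K_1\sqrt n$ and that $x$ is minimal for $A$.
\begin{enumerate}
\item[(a)] If $|x|\ge2r$, then $d(\theta x)\ge\mu\min(|\theta x|,r)$ for all $\theta\in\C$ with $|\theta|<1/2$.
\item[(b)] If $|x|\le Tr$, then $\rho(x/r)\le(Lr/|x|)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $m=\min(|\theta x|,r)$ and $\Delta=d(\theta x)$, and take $z\in\Lambda$ with $|z-\theta x|=\Delta$. Then $|z|\le2|\theta x|<|x|$, so $z$ is not almost null. Also $|\theta|r\le m/2$, because $r\le|x|/2$ and $|\theta|<1/2$. Therefore
\[
\gamma(m-\Delta)\le\gamma\min(|z|,r)\le\frac{|Az|}{\sqrt n}\le\frac{|\theta||Ax|}{\sqrt n}+K_1\Delta\le\frac{\gamma m}2+K_1\Delta ,
\]
which rearranges to $\Delta\ge\mu m$.

(b) If $|x|<2r$, the claimed bound exceeds $1$. Otherwise, part (a) shows that $w=x/r$ satisfies the hypothesis of Lemma \ref{lem:fourier} with $s=\mu|x|/r$ and $R=\mu r$. Hence
\[
\rho(x/r)\le\frac{r^2}{b\mu^2|x|^2}+\frac2{T^2}\le\Big(\frac1{b\mu^2}+2\Big)\frac{r^2}{|x|^2}\le\frac{L^2r^2}{|x|^2}.\qedhere
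\]
\end{proof}

\subsection{Lattice Vectors are not Almost Null}

\begin{lemma}[Union Bound over the Lattice]\label{lem:lattice}
Let $A$ be $M_n$ with one specified row deleted. Let $\mathcal G$ be the event that $\|A\|\le K_1\sqrt n$ and that no $z\in\Lambda$ with $|z|\le Tr$ is almost null for $A$. Then $\P(\mathcal G^c)\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
Suppose that $\|A\|\le K_1\sqrt n$ but $\mathcal G$ fails. A shortest almost null vector in $\Lambda$ is minimal, so by Lemma \ref{lem:descent}(b) it lies in the deterministic set
\[
S=\big\{z\in\Lambda:\ 0<|z|\le Tr,\ \ \rho(z/r)\le(Lr/|z|)^2\big\}.
\]
By \eqref{eq:norm}, it is enough to bound the probability that $S$ contains an almost null vector.

For fixed $w$, Markov's inequality and the independence of the rows give
\[
\P(|Aw|\le\gamma\sqrt n)\le e^{\gamma^2n}\,\E e^{-|Aw|^2}\le q^{-n}\rho(w)^{n-1}.
\]
If $z$ is almost null, then $|Aw|\le\gamma\sqrt n$ holds both for $w=s_0z/|z|$ and for $w=z/r$. Use \eqref{eq:crude} for the first and the definition of $S$ for the second. For $z\in S$ and $k=\lceil|z|/r\rceil$ we obtain
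\begin{equation}\label{eq:one}
\P(z\text{ is almost null})\le q^{-n}\min(q,2L/k)^{2n-2}.
\end{equation}
Here we used $|z|/r\ge k/2$ for $k\ge2$; for $k=1$ the minimum is $q$.

We count lattice points with a Gaussian weight, as in \cite{MO}. Comparison with an integral gives $\sum_{j\in\Z}e^{-\pi j^2/\sigma^2}\le1+\sigma$ for $\sigma>0$. Taking $\sigma=\delta k$,
\begin{equation}\label{eq:count}
\#\{z\in\Lambda:|z|\le kr\}\le e^{\pi k^2r^2/\sigma^2}\sum_{z\in\Lambda}e^{-\pi|z|^2/\sigma^2}\le e^{\pi\delta^2n}(1+\delta k)^{2n}.
\end{equation}
For every $k$ we have $(1+\delta k)\min(q,2L/k)\le q+2L\delta$. Multiply \eqref{eq:one} by \eqref{eq:count} and sum over $1\le k\le\lceil T\rceil$. There are at most $2T$ terms, and in each the leftover factor $(1+\delta k)^2$ is at most $9T^2$. The total is therefore at most
\[
18T^3e^{\pi\delta^2n}q^{-n}(q+2L\delta)^{2n-2}\le18q^{-2}\kappa^n ,
\]
which is exponentially small by \eqref{eq:delta}.
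\end{proof}

\subsection{Distance to a Random Hyperplane}

Let $Y_j$ be the $j$-th column of $M_n$ and let $V_j$ be the span of the other columns. Since $M_nv=\sum_jv_jY_j$, every $v\in\C^n$ satisfies
\begin{equation}\label{eq:dist}
|v_j|\dist(Y_j,V_j)\le|M_nv| .
\end{equation}

\begin{lemma}[Distance Bound]\label{lem:distance}
For all $j$ and all $\eps\ge0$, we have $\P(\dist(Y_j,V_j)\le\eps)\le C\eps^2+Ce^{-cn}$.
\end{lemma}

\begin{proof}
By monotonicity we may assume $\eps\ge1/T$. The transpose $M_n^T$ satisfies the same hypotheses as $M_n$. Let $A$ be $M_n^T$ with row $j$ deleted, and condition on an outcome of $A$ in the event $\mathcal G$ of Lemma \ref{lem:lattice}. Choose a unit vector $u$ with $Au=0$. Then $|Y_j\cdot u|\le\dist(Y_j,V_j)$.

The vector $x=ru/\eps$ is almost null and has $|x|\le Tr$, so on $\mathcal G$ it is minimal. As $Y_j$ is independent of $A$, Markov's inequality and Lemma \ref{lem:descent}(b) give
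\[
\P\big(|Y_j\cdot u|\le\eps\mid A\big)\le e\,\rho(u/\eps)\le eL^2\eps^2 .
\]
Adding $\P(\mathcal G^c)$ completes the proof.
\end{proof}

\subsection{Bounded Dimensions}

Both theorems are stated for every $n$ with no constant in front of the exponential. The next lemma serves only to remove that constant.

\begin{lemma}\label{lem:small}
For each $n$ there is $\tau=\tau(n,B,K)>0$ such that $\P(s_n(M_n)>\tau)\ge\tau$ and $\P(N_n\text{ has no real eigenvalue})\ge\tau$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\tau\to0$. Along a subsequence the shifts $M$ converge and the laws of $\xi$ converge weakly. By the uniform tail bound the limit law has variance one, so its support contains points $a\ne a'$, say with $|a|\ge|a'|$. Invertibility and the absence of real eigenvalues are open conditions. By the portmanteau theorem, we reach a contradiction once we find, for each of them, a matrix $N$ with entries in $\{a+ia,\,a+ia'\}$ that satisfies it.

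The polynomial $\det(M+N)$ is nonzero and has degree at most one in each entry of $N$, so it cannot vanish on all such $N$. For the second condition, put $a+ia$ on and above the diagonal and $a+ia'$ below it. For $v\ne0$,
\[
\Im(v^*Nv)=\frac{a+a'}2\Big|\sum_jv_j\Big|^2+\frac{a-a'}2|v|^2\ne0,
\]
since $(a+a')(a-a')\ge0$ and $a\neq a'$. Thus $N$ has no real eigenvalue.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem \ref{thm:lsv}]
We may assume $\eps\le1$. First let $n$ be large enough that $T\ge3$ and $n>3/\gamma$. Let $A$ be $M_n$ without its last row. Suppose that $\mathcal G$ holds and that $|M_nv|\le\eps n^{-1/2}$ for a unit vector $v$.

The vector $3rv$ is almost null for $A$, hence minimal. Lemma \ref{lem:descent}(a) with $\theta=1/3$ gives $d(rv)\ge\mu r$. Let $J=\{j:|v_j|\ge\mu/(2\sqrt n)\}$. Then
\[
\mu^2r^2\le d(rv)^2\le\sum_j\min(r^2|v_j|^2,1)\le|J|+\mu^2r^2/4,
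\]
so $|J|\ge\mu^2\delta^4n/2$. By \eqref{eq:dist}, each $j\in J$ has $\dist(Y_j,V_j)\le2\eps/\mu$. Markov's inequality for the number of indices with this property, together with Lemmas \ref{lem:lattice} and \ref{lem:distance}, gives
\[
\P\big(s_n(M_n)\le\eps n^{-1/2}\big)\le\P(\mathcal G^c)+\frac2{\mu^2\delta^4n}\sum_{j=1}^n\P\big(\dist(Y_j,V_j)\le2\eps/\mu\big)\le C\eps^2+Ce^{-cn}.
\]
This proves the theorem for $n\ge n_0(B,K)$. For each $n<n_0$, Lemma \ref{lem:small} bounds the probability by $\eps^2/\tau^2+1-\tau$, so it remains only to increase $C_1$ and move $c_1$ closer to $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:real}}

\begin{proof}
We need only Lemmas \ref{lem:distance} and \ref{lem:small}. Take $K=K_0$, so that all constants depend only on $B$, and let $\eps=e^{-cn/2}$ with $c$ as in Lemma \ref{lem:distance}. Let $\Gamma$ be the set of integer multiples of $\eps n^{-1/2}$ in $[-K_0\sqrt n,K_0\sqrt n]$. It has at most $1+2K_0n/\eps$ points.

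Suppose that $\|N_n\|\le K_0\sqrt n$ and that $N_n$ has a real eigenvalue with unit eigenvector $v$. Then $|(N_n-\lambda I)v|\le\eps n^{-1/2}$ for some $\lambda\in\Gamma$, and $|v_j|\ge n^{-1/2}$ for some $j$. By \eqref{eq:dist}, column $j$ of $N_n-\lambda I$ lies within $\eps$ of the span of the others. Apply Lemma \ref{lem:distance} with $M=-\lambda I$ and sum over $\lambda$ and $j$. With \eqref{eq:norm}, this gives
\[
\P(N_n\text{ has a real eigenvalue})\le4e^{-n}+n\Big(1+\frac{2K_0n}\eps\Big)\cdot2C\eps^2=4e^{-n}+O_B\big(n^2e^{-cn/2}\big).
\]
For a suitable $c_0<1$ this is at most $c_0^n$ for all $n\ge n_0(B)$. By Lemma \ref{lem:small}, moving $c_0$ closer to $1$ covers every $n<n_0$ as well.
\end{proof}

\end{document}
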